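\documentclass[a4paper, 10pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}

\title{An elementary approach to property $(\diamond)$ for skew polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S=R[\theta;\alpha]$, where $\alpha$ is an automorphism of a commutative Noetherian ring $R$. Brown, Carvalho and Matczuk gave conditions for the injective hulls of the simple $S$-modules to be locally Artinian, in the cases where $S$ is primitive and where $R$ is affine. We give a short proof of their theorems, using only textbook commutative algebra and the skew Hilbert basis theorem. The proof needs no uncountable field, and it treats each simple module separately. In particular, when $R$ is affine over an arbitrary field, a simple $S$-module has locally Artinian injective hull exactly when it is finite dimensional.
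\end{abstract}

\section{Introduction}

A module is \emph{locally Artinian} if its finitely generated submodules are Artinian, and a Noetherian ring has \emph{property $(\diamond)$} if the injective hull of each of its simple modules is locally Artinian. Equivalently, no simple module has a finitely generated essential extension which fails to be Artinian. Throughout, $R$ is a commutative Noetherian ring, $\alpha$ is an automorphism of $R$, and $S=R[\theta;\alpha]$, with $\theta r=\alpha(r)\theta$ for $r\in R$. Our purpose is to prove directly, in a stronger form, the main theorems of Brown, Carvalho and Matczuk \cite{BCM} on $(\diamond)$ for $S$.

\subsection{The primitive case}

\begin{theorem}\label{primitive}
\begin{enumerate}
\item If $R$ is Artinian, then $(\diamond)$ holds for $S$.
\item If $S$ is primitive and $\Spec(R)$ is infinite, then $(\diamond)$ fails for $S$. In particular it fails if $S$ is primitive and $R$ has Krull dimension at least $2$.
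\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{BCM}. Part (b) is proved there for rings $R$ which contain an uncountable field and have either Krull dimension at least $2$ or uncountable spectrum. The same authors later extended it to infinite spectrum when $S$ is a domain, still assuming an uncountable field \cite[Theorem 1.1]{BCM3}.

\subsection{The affine case}

\begin{theorem}\label{affine}
Suppose that $R$ is affine over a field $k$ and that $\alpha$ is $k$-linear. A simple $S$-module has locally Artinian injective hull if and only if it has finite dimension over $k$. Hence $(\diamond)$ holds for $S$ precisely when every simple $S$-module is finite dimensional.
\end{theorem}

For uncountable $k$ the last sentence is \cite[Theorem 1.2]{BCM}, and \cite[\S2.3]{BCM3} records that it also holds in characteristic $0$. Theorem \ref{affine} covers all fields, and so answers \cite[Question 8.2]{BCM}. It also gives a quick proof of \cite[Theorem 1.3]{BCM}:

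\begin{theorem}\label{linear}
Suppose that $R=k[x_1,\ldots,x_s]$, for a field $k$, and that $\alpha$ is induced by a linear automorphism of $\sum_i kx_i$. Then $(\diamond)$ holds for $S$ precisely when $\alpha$ has finite order.
\end{theorem}

\subsection{The method}

Fix a simple $S$-module $V$ and put $I=\Ann_R(V)$. All three theorems follow from two statements: the injective hull of $V$ is locally Artinian if $R/I$ is Artinian (Proposition \ref{sufficient}), and it is not locally Artinian if $\Spec(R/I)$ is infinite (Proposition \ref{necessary}).

The second statement is the main point. We look for the required extension inside the module of fractions of $V$ over $R/I$, where essentiality is automatic. A single relation satisfied by a generator of $V$ shows that $V$ becomes finitely generated at a suitable height one prime $Q$ of $R/I$. Nakayama's lemma then shows both that $Q$ has an infinite $\alpha$-orbit and that some fraction $w$ has annihilator $Q$ modulo $V$. These two facts force $wS/V\cong S/QS$, which is not Artinian.

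\subsection{Historical background}

Property $(\diamond)$ goes back to Matlis \cite{Matlis}, who proved it for commutative Noetherian rings. For its later history see \cite{Musson} and \cite[\S1]{BCM}.

The proof of the negative results in \cite{BCM} starts from the primitivity criterion of Leroy and Matczuk \cite{LM}. It reduces to a domain by means of finite normalizing extensions, localises to an $\alpha$-simple ring, verifies essentiality by a calculation with normal forms \cite[Proposition 4.10]{BCM}, and finishes with countable prime avoidance. The improvement in \cite{BCM3} builds on that proof. The positive results of \cite{BCM} use Krull dimension, the second layer condition and polynomial identities. None of these tools is needed here.

Several of our ingredients have precedents. The filtration in Lemma \ref{cyclic} is the one familiar from P.~Hall's generic freeness argument \cite{Hall}. Essentiality of a torsion-free module in its localisation is used in \cite[Lemma 5.1]{BCM} and \cite[\S3.2]{BCM2}. Extensions whose top is an induced module $S/\rho S$, with $\rho\in R$, appear in \cite[Proposition 4.10]{BCM}, and there are similar constructions in \cite{Musson}. In dimension one, \cite[Proposition 3.2]{BCM3} also compares orbits with the finitely many primes containing a given element. The Rees ring argument and the induction on annihilators in Proposition \ref{sufficient} are standard; see \cite[Lemmas 2.5 and 3.1]{HL}, where they are credited to Jategaonkar, Goodearl and Bell. The use of $1-a\theta$ in \S\ref{affinesection} comes from \cite{LM}.

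\subsection{Layout}

Two lemmas are proved in \S\ref{prelim}. The two propositions and Theorem \ref{primitive} occupy \S\ref{conditions}, and Theorems \ref{affine} and \ref{linear} are deduced in \S\ref{affinesection}. The case left undecided is described in \S\ref{questions}.

We work with right modules, and ``primitive'' means right primitive. The left-handed statements follow from the isomorphism $S^{\mathrm{op}}\cong R[\theta;\alpha^{-1}]$.

\section{Preliminaries}\label{prelim}

\subsection{Notation and standard facts}

By the skew Hilbert basis theorem \cite[Theorem 1.2.9]{MR}, $B[\theta;\beta]$ is Noetherian whenever $\beta$ is an automorphism of a Noetherian ring $B$. For an element $m$ of an $S$-module,
$$ mr\theta^j=m\theta^j\alpha^{-j}(r)\qquad (r\in R,\ j\geq 0). $$
So the kernel and image of $\theta^j$ on an $S$-module are submodules. If $\theta$ acts injectively, then
\begin{equation}\label{shift}
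\Ann_R(m\theta^j)=\alpha^{-j}(\Ann_R(m)).
\end{equation}
An ideal $J$ of $R$ is \emph{$\alpha$-stable} if $\alpha(J)=J$. In that case $JS=SJ$, so $MJ$ and $\Ann_M(J)$ are submodules of any $S$-module $M$. A prime of $R$ is \emph{periodic} if its orbit under $\langle\alpha\rangle$ is finite. We use three facts about $R$.

\begin{enumerate}[label=(F\arabic*)]
\item Let $N$ be an $R$-module, not necessarily finitely generated. An element of $R$ acts injectively on $N$ if and only if it lies in no associated prime of $N$. For a prime $Q$, we have $N_Q\neq0$ if and only if $Q$ contains an associated prime of $N$. See \cite[Theorems 6.1 and 6.2]{Matsumura}.
\item If $J$ is an ideal and $J\subseteq\alpha^d(J)$ with $d\in\Z$, then $J=\alpha^d(J)$. Indeed, the chain $J\subseteq\alpha^d(J)\subseteq\alpha^{2d}(J)\subseteq\cdots$ must stop.
\item If $R$ has only finitely many primes of height one, then it has no prime of greater height, and so $\Spec(R)$ is finite. For, by prime avoidance, a prime of greater height would contain an element lying in no prime of height at most one, contrary to the principal ideal theorem.
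\end{enumerate}

\subsection{Cyclic and simple modules}

\begin{lemma}\label{cyclic}
Let $m$ be an element of an $S$-module such that $P=\Ann_R(m)$ is prime, and put $F_j=\sum_{0\leq i<j}m\theta^iR$. Then one of the following holds:
\begin{enumerate}
\item $mS\cong S/PS$, and $mS$ has no simple submodule;
\item there are an integer $n\geq1$ and an ideal $L\supsetneq P$ of $R$ such that $\alpha^{-j}(L)$ annihilates $F_{j+1}/F_j$ for all $j\geq n$.
\end{enumerate}
If (b) holds and $\theta$ acts injectively on $mS$, then $P$ is periodic.
\end{lemma}

\begin{proof}
Suppose that $\Ann_S(m)=PS$, so that $mS\cong\bigoplus_{i\geq0}(R/P)\theta^i$. Here $\theta$ acts injectively and raises the lowest degree of each non-zero element. Thus $0\neq U\theta\subsetneq U$ for every non-zero submodule $U$, and (a) holds.

Otherwise $m$ is killed by an element of $S\setminus PS$. Discarding the terms with coefficients in $P$, we obtain a relation $\sum_{i=0}^n mr_i\theta^i=0$ with $r_n\notin P$, and necessarily $n\geq1$. Put $L=P+r_nR$. Then $mL\theta^n\subseteq F_n$, and multiplying by $\theta^{j-n}$ gives
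$$ m\theta^j\alpha^{-j}(L)=mL\theta^j\subseteq F_j\qquad(j\geq n). $$
This is (b).

Finally, assume (b), with $\theta$ injective, and take $a\in L\setminus P$. Since $\Ann_R(ma)=P$, the element $ma\theta^n$ has annihilator $\alpha^{-n}(P)$ by (\ref{shift}). It lies in $F_n$, which is killed by $\prod_{i<n}\alpha^{-i}(P)$. As $\alpha^{-n}(P)$ is prime, it contains $\alpha^{-i}(P)$ for some $i<n$. By (F2) the two are equal.
\end{proof}

\begin{lemma}\label{simple}
Let $V$ be a simple $S$-module and $I=\Ann_R(V)$.
\begin{enumerate}
\item If $V\theta=0$, then $I$ is a maximal ideal.
\item If $V\theta\neq0$, then $\theta$ acts bijectively on $V$, the ideal $I$ is $\alpha$-stable and radical, and the associated primes of the $R$-module $V$ are exactly the minimal primes over $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $V$ is a simple module over $S/\theta S\cong R$. In case (b), $\theta$ is bijective because its kernel and image are submodules. Let $P=\Ann_R(v)$ be any associated prime of $V$. Since $vS=V$ is simple, Lemma \ref{cyclic} shows that $P$ is periodic. By (\ref{shift}), every member of the orbit of $P$ is associated to $V=\sum_{j\geq0}v\theta^jR$, and $I$ is the intersection of this finite orbit. The members of the orbit are incomparable by (F2), so they are the minimal primes over $I$.
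\end{proof}

\section{Conditions for a locally Artinian injective hull}\label{conditions}

\subsection{A necessary condition}

\begin{proposition}\label{necessary}
Let $V$ be a simple $S$-module and $I=\Ann_R(V)$, and suppose that $\Spec(R/I)$ is infinite. Then there are a non-periodic prime $Q$ of $R$ and a cyclic essential extension $M$ of $V$ with $M/V\cong S/QS$. The module $M$ is not Artinian.
\end{proposition}

\begin{proof}
As $I$ is not maximal, Lemma \ref{simple}(b) applies. Passing to $S/IS\cong(R/I)[\theta;\alpha]$, we may assume that $I=0$. The associated primes of $V$ are then the minimal primes of $R$.

\medskip
\noindent\textbf{Step 1.} \emph{There is a height one prime $Q$ with $V_QQ\neq V_Q$.}

Take $v\in V$ whose annihilator $P$ is a minimal prime. Since $vS=V$ is simple, Lemma \ref{cyclic}(b) holds for $v$; let $F_j$, $n$ and $L\supsetneq P$ be as there. The ideal $L$ lies in no minimal prime, so a height one prime containing $L$ is minimal over $L$. Hence only finitely many height one primes contain $L$, whereas by (F3) there are infinitely many height one primes in all. We can therefore choose a height one prime $Q$ such that
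\begin{equation}\label{avoid}
L\not\subseteq\alpha^j(Q)\quad\text{for all } j\geq0.
\end{equation}
Indeed, if some height one prime $Q_0$ has an infinite orbit, take $Q=\alpha^N(Q_0)$ with $N$ large. If not, there are infinitely many orbits of height one primes, and one of them has no member containing $L$.

By (\ref{avoid}), $\alpha^{-j}(L)\not\subseteq Q$, so $(F_{j+1}/F_j)_Q=0$ for all $j\geq n$. Thus $V_Q=(F_n)_Q$ is a finitely generated $R_Q$-module. It is non-zero by (F1), since $Q$ contains a minimal prime. Nakayama's lemma gives $V_QQ\neq V_Q$.

\medskip
\noindent\textbf{Step 2.} \emph{$Q$ is not periodic.}

Otherwise $J=\bigcap_j\alpha^j(Q)$ is an $\alpha$-stable ideal which, being a finite intersection of height one primes, is not contained in $P$. Then $VJ$ is a non-zero submodule of $V$, so $V=VJ\subseteq VQ$. This contradicts Step 1.

\medskip
\noindent\textbf{Step 3.} \emph{Construction of $M$.}

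Let $\mathcal{C}$ be the set of elements of $R$ lying in no minimal prime. It is multiplicatively closed and invariant under $\alpha$, and by (F1) its elements act injectively on $V$. So $V$ is an essential $R$-submodule of $\widetilde V=V\mathcal{C}^{-1}$. The rule
$$ (yc^{-1})\theta=(y\theta)\,\alpha^{-1}(c)^{-1}\qquad(y\in V,\ c\in\mathcal{C}) $$
makes $\widetilde V$ an $S$-module, in which $V$ is a fortiori an essential $S$-submodule. As $\theta$ is injective on $\widetilde V$ and $V\theta=V$, it is injective on $\widetilde V/V$.

By prime avoidance there is $x\in Q\cap\mathcal{C}$. Step 1 gives $(V/Vx)_Q\neq0$, so by (F1) $Q$ contains an associated prime of $V/Vx$. That prime contains $x$, hence is not minimal, hence equals $Q$. Choose $u\in V$ whose image in $V/Vx$ has annihilator $Q$, and put
$$ w=ux^{-1}\in\widetilde V,\qquad M=wS. $$
Then $M$ contains $u\neq0$, so it is an essential extension of $V$. The generator $w+V$ of $M/V$ has annihilator $Q$ in $R$. Since $Q$ is not periodic and $\theta$ is injective on $M/V$, alternative (a) of Lemma \ref{cyclic} must hold. Thus $M/V\cong S/QS$ is a non-zero module with no simple submodule, and $M$ is not Artinian.
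\end{proof}

\subsection{A sufficient condition}

\begin{proposition}\label{sufficient}
Let $V$ be a simple $S$-module and $I=\Ann_R(V)$, and suppose that $R/I$ is Artinian. Then every finitely generated essential extension $M$ of $V$ has finite length over $R$, and so is an Artinian $S$-module.
\end{proposition}

\begin{proof}
\textbf{Case 1: $V\theta=0$.} The submodules $K_i=\Ann_M(\theta^i)$ form an ascending chain, so $K_d=K_{2d}$ for some $d\geq1$. Then $M\theta^d\cap K_d=0$, and since $V\subseteq K_d$ is essential, $M\theta^d=0$. Now $K_1$ is a finitely generated essential extension of $V$ over $S/\theta S\cong R$. By the Artin--Rees lemma $K_1I^e\cap V\subseteq VI=0$ for some $e$, so $K_1I^e=0$ and $K_1$ has finite length over $R$. Finally, $\theta$ maps $K_{i+1}$ into $K_i$, $\alpha^{-1}$-semilinearly and with kernel $K_1$. By induction $M=K_d$ has finite length over $R$.

\medskip
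\noindent\textbf{Case 2: $V\theta\neq0$.} By Lemma \ref{simple}(b), $I$ is $\alpha$-stable and $R/I$ is a finite product of fields. The Rees ring $B=\bigoplus_{j\geq0}I^jt^j\subseteq R[t]$ is Noetherian, and $\alpha$ extends to it with $\alpha(t)=t$. So $B[\theta;\alpha]=\bigoplus_jI^jSt^j$ is Noetherian. The module $\bigoplus_jMI^jt^j$ over this ring is generated by the generators of $M$, so its submodule $\bigoplus_j(V\cap MI^j)t^j$ is finitely generated. Since $VI=0$, this submodule is killed by $I^jSt^j$ for all $j\geq1$, and therefore vanishes in large degrees. Thus $V\cap MI^d=0$ for some $d\geq1$, and $MI^d=0$ by essentiality.

This time put $K_i=\Ann_M(I^i)$. The Noetherian $S$-module $K_1$ is semisimple over $R$, so it is a finite sum of modules $mS$ with $\Ann_R(m)$ a maximal ideal. Each of these contains $V$, so Lemma \ref{cyclic}(b) holds for $m$, necessarily with $L=R$. Hence $mS=F_n$ is finitely generated over $R/I$. It follows that $K_1$ has finite length over $R$. If $b_1,\ldots,b_h$ generate $I$, then $y\mapsto(yb_1,\ldots,yb_h)$ is an $R$-linear map $K_{i+1}\to K_i^{\oplus h}$ with kernel $K_1$. By induction $M=K_d$ has finite length over $R$.
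\end{proof}

\subsection{$(\diamond)$ for primitive $S$}

\begin{proof}[Proof of Theorem \ref{primitive}]
In (a), Proposition \ref{sufficient} applies to every simple module. In (b), apply Proposition \ref{necessary} to a faithful simple module, for which $I=0$. If $R$ has Krull dimension at least $2$, then $\Spec(R)$ is infinite by (F3).
\end{proof}

\section{$(\diamond)$ for affine coefficient rings}\label{affinesection}

\begin{proof}[Proof of Theorem \ref{affine}]
Let $V$ be simple and $I=\Ann_R(V)$. If $\dim_kV<\infty$, then $R/I$ embeds in $\mathrm{End}_k(V)$ and so is Artinian. Proposition \ref{sufficient} shows that the injective hull of $V$ is locally Artinian.

Conversely, if the injective hull is locally Artinian, then $\Spec(R/I)$ is finite by Proposition \ref{necessary}. By the Nullstellensatz every prime of $R/I$ is an intersection of maximal ideals. The intersection is finite, so every prime is maximal and $R/I$ is Artinian. Proposition \ref{sufficient}, with $M=V$, shows that $V$ has finite length over $R$. Simple $R$-modules are finite dimensional, again by the Nullstellensatz, so $\dim_kV<\infty$.
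\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
If $\alpha$ has finite order, then every prime is periodic. By Proposition \ref{necessary}, $R/\Ann_R(V)$ has finite spectrum for every simple $V$. As above it is Artinian, and Proposition \ref{sufficient} gives $(\diamond)$.

Suppose that $\alpha$ has infinite order, and put $U=\sum_ikx_i$. The subspaces $U_n=(\alpha^n-1)(U)$, for $n\geq1$, are non-zero and satisfy $U_{nn'}\subseteq U_n\cap U_{n'}$. One of least dimension therefore lies in all the others, and we can choose $0\neq a\in\bigcap_nU_n$.

We claim that $a\theta$ kills every finite dimensional simple module $V$. This is clear if $V\theta=0$. Otherwise, by Lemma \ref{simple}(b), $I=\Ann_R(V)$ is $\alpha$-stable and $R/I$ is a finite product of finite field extensions of $k$. Such an algebra has only finitely many $k$-automorphisms, so some $\alpha^n$ with $n\geq1$ is the identity on it. Then $a\in U_n\subseteq I$, proving the claim.

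By degrees, $1-a\theta$ has no right inverse in the domain $S$, so it lies in a maximal right ideal $N$. The generator $1+N$ of $S/N$ is fixed by $a\theta$. Hence the simple module $S/N$ is infinite dimensional, and $(\diamond)$ fails by Theorem \ref{affine}.
\end{proof}

\section{A remaining question}\label{questions}

By (F3), Propositions \ref{necessary} and \ref{sufficient} decide every simple module $V$ except those for which $R/\Ann_R(V)$ is semilocal of Krull dimension one. Both outcomes occur in that case. Let $k$ be a field of characteristic other than $2$, let $q\in k\setminus\{0\}$ have infinite multiplicative order, and let $\alpha$ be the $k$-automorphism given by $X\mapsto qX$. Then $(\diamond)$ holds for $R=k[[X]]$ by \cite[Theorem 1.4]{BCM2}, and fails for $R=k[X]_{\langle X\rangle}$ by \cite[Theorem 1.2]{BCM3}. In both examples $S$ is primitive and $R$ has exactly two primes. So the hypothesis that $\Spec(R)$ is infinite in Theorem \ref{primitive}(b) cannot be weakened to positive Krull dimension. Our method does not address the following problem, a version of which is raised in \cite{BCM3}.

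\begin{question}
For which semilocal domains $R$ of Krull dimension one, and which automorphisms $\alpha$ of infinite order, does $(\diamond)$ hold for $R[\theta;\alpha]$?
\end{question}

\end{document}
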